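\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\te}{\tilde e}
\begin{document}

\begin{center}
{\LARGE Affine Sergeev Algebra and\\[1mm]
Decomposition Numbers for Two-Part\\[2mm]
Projective Representations of the Symmetric Group}\\[7mm]
\parbox{5in}
{We reduce modulo an odd prime $p$ the projective representations of the
symmetric group $S_n$ labelled by partitions with two parts. We find the
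multiplicity of every composition factor other than the basic spin module,
except when $p=3$ divides $n$. The answer is given by the rule of James for
linear representations. For any number of parts and large $p$, we identify
the decomposition numbers in generic blocks with linear ones. Our main tools are
the weights of the affine Sergeev algebra and an integral form of the Clifford
algebra which commutes with the action on the Young basis.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The decomposition numbers of the symmetric group $S_n$ in characteristic $p$ are
unknown in general. For partitions with at most two parts they were found by
James. Take a positive integer with the expansion $e=a_kp^k+\dots+a_1p+a_0$ to
base $p$, where $a_k\neq0$. Put $f(e,d)=1$ if
$$
d=a_kp^k\pm a_{k-1}p^{k-1}\pm\dots\pm a_0
$$
for some choice of signs, and put $f(e,d)=0$ otherwise. Then by
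\cite[Theorem 24.15]{Ja} the composition multiplicities of the Specht modules are
\begin{equation}\label{james}
[\,S^{(x,y)}:D^{(x',y')}\,]=f(x'-y'+1,\,x-y+1).
\end{equation}

The projective representations of $S_n$ are equivalent to the graded modules
over the Sergeev algebra $G_n$, the crossed product of $S_n$ with a Clifford
algebra. In characteristic zero the irreducible $G_n$-modules $U_\lambda$ are
labelled by the strict partitions $\lambda$ of $n$. Their decomposition numbers
differ from those of the double covers of $S_n$ only by explicit powers of $2$;
see \cite{Kl}.

The aim of this paper is to find the projective counterpart of (\ref{james}) for
odd $p$. The partitions $(n)$ and $(n-1,1)$ were treated by Wales \cite{Wa}. The
reduction of $U_{(n)}$ has only one irreducible constituent, the \emph{basic spin
module} $B$. Brundan and Kleshchev \cite{BK2} found one composition factor of each
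$U_\lambda$ together with its multiplicity. The closest earlier work is that of
Morotti \cite{Mo1}. She determined which irreducible modules occur for partitions
with two parts, and computed some of the multiplicities. We know of no general
formula for these multiplicities in the literature.

Let $\lambda=(x,y)$ with $x>y>0$, and put $d=x-y$. Suppose first that $p\nmid n$.
The constituents other than $B$ are then modules $L_e$ indexed by the positive
integers $e<n$ of the same parity as $n$, with $e\geq3$ if $p=3$. We prove that
\begin{equation}\label{main1}
[\,U_\lambda:L_e\,]=f(e,d)\,;
\end{equation}
see Theorems \ref{typical} and \ref{basicblock}. If $p\mid n$ and $p\geq5$, the
constituents other than $B$ are modules $\widehat L_e$ indexed by the positive
integers $e<n-1$ of the same parity as $n-1$, and
\begin{equation}\label{main2}
[\,U_\lambda:\widehat L_e\,]=\kappa_e\,\bigl(f(e,d-1)+f(e,d+1)\bigr).
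\end{equation}
Here $\kappa_e=2$ if $e=1$ or $e\equiv-1\bmod p$, and $\kappa_e=1$ otherwise; see
Theorem \ref{divisible}.

These formulas solve the problem completely in every block which does not contain
$B$. They fall short of a full solution in two respects. We determine the
multiplicity of $B$ itself only when $p\geq5$, $p\nmid n$ and $n<p^2$; see
Proposition \ref{small}. We also do not treat the case when $p=3$ divides $n$.

We use a result from the work of Jones and Nazarov \cite{JN} and its classical
version \cite{Naz}. There the finite algebra is studied as a quotient of the affine
Sergeev algebra. The intertwining operators of the affine algebra produce a module
$V_\lambda$ with a basis of eigenvectors for the Jucys--Murphy elements. This module
is a multiple of $U_\lambda$, and its commutant is a Clifford algebra with one
generator for each part of $\lambda$. Both features have counterparts in characteristic $p$.
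The eigenvalues are used to cut out blocks and to pass between them. The Clifford
algebra is realised on a lattice in $V_\lambda$, and we show that it is the whole
commutant of a self-dual quotient of the reduced lattice. That forces the quotient to
be semisimple.

Counting endomorphisms to test a tensor product for irreducibility is a known
technique \cite{BeK,Mo2}. The comparison with linear representations was suggested
by the theory of strongly typical blocks for the queer Lie superalgebra \cite{FM}.
Related comparisons were made by Fayers \cite{Fa} for canonical bases, and in
\cite{FKM} for RoCK blocks of abelian defect.

In Section 2 we collect the facts about $G_n$ which we use. In Section 3 we
construct the semisimple modules $M_\lambda$. There the number $\ell$ of parts is
arbitrary, and for $p>\ell^{\,2}+1$ we obtain the decomposition numbers in all generic
blocks; see Theorem \ref{manyparts}. In Section 4 we specialise to two parts. The block
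of $B$ for $p\nmid n$ is examined in Section 5, and the case $p\mid n$ in Section 6.

\section{The Affine Sergeev Algebra and Formal Characters}

Let $\FF$ be an algebraically closed field of characteristic $p>2$. Let $\OO$ be its
ring of Witt vectors, so that $p$ is a uniformiser in $\OO$. Let $\KK$ be an algebraic
closure of the field of fractions of $\OO$. A bar denotes reduction modulo $p$.
Congruences are modulo $p$ unless another modulus is shown.

Over any of these rings, $G_n$ is generated by the group $S_n$ and by anticommuting
elements $c_1,\dots,c_n$ with $c_k^2=1$ and $s\,c_k=c_{s(k)}s$ for $s\in S_n$. The
permutations are even and the $c_k$ are odd. Our modules are $\mathbb Z_2$-graded and
of finite rank. By $\Hom$ we mean all linear maps which commute with the action. Such a
map is the sum of an even and an odd one, and modules related by an odd isomorphism are
identified. The endomorphism algebra of an irreducible module has dimension $1$ or $2$.

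The degenerate affine Sergeev algebra is obtained from $G_n$ by adjoining $n$
commuting generators. It maps onto $G_n$, and these generators go to the
\emph{Jucys--Murphy elements}
$$
J_k=\sum_{j<k}\,(1+c_jc_k)\,(j\,k).
$$
Symmetric polynomials in $J_1^2,\dots,J_n^2$ are central in $G_n$. The next result is
taken from \cite{Naz}; for its $q$-analogue see \cite[Section 6]{JN}.

\begin{propos}\label{young}
Let $\lambda$ be a strict partition of $n$ with $\ell$ parts. Over $\KK$, let
$V_\lambda$ be the direct sum of $2^{\lfloor\ell/2\rfloor}$ copies of $U_\lambda$. Then
$\dim\End V_\lambda=2^\ell$. The joint eigenspaces of $J_1^2,\dots,J_n^2$ in
$V_\lambda$ have dimension $2^n$ and are labelled by the standard shifted tableaux of
shape $\lambda$. The eigenvalue of $J_k^2$ is $c(c+1)$, where $c$ is the content of the
box containing $k$.
\end{propos}

Put $I=\{0,1,\dots,(p-1)/2\}$. For an integer $c$ define $\res c\in I$ by
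$\res c\equiv c$ or $\res c\equiv-1-c$. On a $G_n$-module $M$ over $\FF$ each
eigenvalue of $J_k^2$ is $i(i+1)$ for some $i\in I$. For a word $u=i_1\dots i_n$ let
$M[u]$ be the corresponding joint generalised eigenspace. The \emph{formal character}
of $M$ is
$$
\ch M=2^{-n}\sum_u\,\dim M[u]\cdot u .
$$
By Proposition \ref{young}, any reduction of $V_\lambda$ has the character
$\chi_\lambda$ equal to the sum of the residue words of the standard shifted tableaux of
shape $\lambda$.

Let $\partial_i$ be the linear operator which deletes the last letter of a word if
that letter is $i$, and kills the word otherwise. Then $2\,\partial_i\ch M$ is the
character of a $G_{n-1}$-module. We have
\begin{equation}\label{branch}
\partial_i\,\chi_\lambda=\sum_\mu\chi_\mu ,
\end{equation}
where $\mu$ runs over the strict partitions obtained from $\lambda$ by replacing a part
$x$ such that $\res(x-1)=i$ with $x-1$.

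For an irreducible module $L$, let $\varepsilon_i(L)$ be the largest $\varepsilon$ with
$\partial_i^{\,\varepsilon}\ch L\neq0$. All words in $\ch L$ are rearrangements of each
other. Let $\gamma(L)$ be the number of letters $0$ in any of them. We use the following
results on the affine Sergeev algebra; see \cite{BK1} and \cite[Part II]{Kl}.

\begin{propos}\label{crystal}
a) The characters of the irreducible modules are linearly independent.

b) If $\varepsilon_i(L)>0$, then $\partial_i\ch L$ contains the character of a
distinguished irreducible module $\te_iL$ with
$\varepsilon_i(\te_iL)=\varepsilon_i(L)-1$. The module $L$ is determined by $i$ and
$\te_iL$.

c) If $\varepsilon=\varepsilon_i(L)$ and $N=\te_i^{\,\varepsilon}L$, then
\begin{equation}\label{top}
\partial_i^{\,\varepsilon}\ch L=\varepsilon!\;
2^{\,\lfloor\gamma(N)/2\rfloor-\lfloor\gamma(L)/2\rfloor}\,\ch N .
\end{equation}
\end{propos}

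\begin{corol}\label{read}
Let $\theta$ be a linear combination of irreducible characters which all have
$\varepsilon_i\leq\varepsilon$. Let $\varepsilon_i(L)=\varepsilon$. Then the coefficient
of $\ch\te_i^{\,\varepsilon}L$ in $\partial_i^{\,\varepsilon}\theta$ is the coefficient
of $\ch L$ in $\theta$, multiplied by the constant in {\em(\ref{top})}.
\end{corol}

The antiautomorphism of $G_n$ which fixes the transpositions and the $c_k$ also fixes
every $J_k$. It defines a duality $M\mapsto M^*$ preserving characters. By Proposition
\ref{crystal}(a), every irreducible module is self-dual.

Each multiset of $n$ letters gives a central idempotent of $G_n$ over $\FF$, which
picks out the words with these letters. It lifts to $\OO$. We call such an idempotent
$\pi$ a \emph{block}. A row of length $pa+r$ with $0\leq r<p$ contributes the letter $i$
exactly
$$
2a+[\,r>i\,]+[\,r>p-1-i\,]
$$
times if $i<(p-1)/2$, and $a+[\,r>i\,]$ times if $i=(p-1)/2$. Here a bracket is $1$ or
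$0$ according as the inequality holds or not. Comparing consecutive letters gives the
following well-known facts.

\begin{lemma}\label{blocks}
a) The block of $\chi_\lambda$ is determined by $n$ and the parts of $\lambda$ modulo $p$.

b) For each $r$ the block determines the number of parts congruent to $r$ minus the number
of parts congruent to $-r$.

c) For any constituent $L$ of $\chi_\lambda$, the number $\gamma(L)$ has the same parity
as the number of parts of $\lambda$ not divisible by $p$.
\end{lemma}

For an $S_n$-module $X$ put $\Ind X=G_n\otimes_{S_n}X$. This is the tensor product of the
Clifford algebra with $X$. The functor $\Ind$ is exact and commutes with duality. Over
$\KK$ we have, by \cite{St} and \cite[Section III.8]{Mac},
\begin{equation}\label{ind}
\Ind S^\nu\cong\bigoplus_\kappa V_\kappa^{\,\oplus\,g_{\kappa\nu}},
\qquad\text{where}\quad P_\kappa=\sum_\nu g_{\kappa\nu}\,s_\nu
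\end{equation}
is the expansion of the Schur $P$-function. Only partitions $\kappa$ which dominate $\nu$
occur in (\ref{ind}). Let $Y^\lambda$ denote the permutation module on tabloids of shape
$\lambda$. If $\lambda$ is strict, then the $U_\lambda$-isotypic component of
$\Ind Y^\lambda$ is one copy of $V_\lambda$.

\section{The Modules \boldmath$M_\lambda$}

Fix $\ell$. Call a partition $\nu$ with at most $\ell$ parts \emph{admissible} in each of
the following cases:
$$
\text{(i) } p>\ell^{\,2}+1;\qquad
\text{(ii) } \ell=2,\ p\geq5;\qquad
\text{(iii) } \ell=2,\ p=3,\ \nu_1-\nu_2\geq3 .
$$
All partitions with at most $\ell$ parts are then $p$-regular.

Recall that a skew Specht module $S^\sigma$ is the submodule of the permutation module on
tabloids of shape $\sigma$ generated by one polytabloid. For skew diagrams
$\sigma,\sigma'$ with $k$ boxes, let $b(\sigma,\sigma')$ be the dimension of the space of
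bilinear forms on $S^\sigma\times S^{\sigma'}$ on which $S_k$ acts by the sign character.

\begin{lemma}\label{forms}
Let $\nu$ and $\nu'$ be admissible partitions of $n$ containing $\alpha$. Then
$b(\nu/\alpha,\nu'/\alpha)$ is the same over $\FF$ and over $\KK$.
\end{lemma}

\begin{proof}
The statement is clear when $k<p$. In case (i) it remains to take $k>\ell^{\,2}+1$.
Restrict both modules to $S_{\ell^2+1}$, whose group algebra is semisimple. Their
constituents have at most $\ell$ rows. No diagram with $\ell^{\,2}+1$ boxes has at most
$\ell$ rows and at most $\ell$ columns. So $b=0$ over both fields.

Now let $\ell=2$ and $k\geq5$. Suppose that there is a non-zero form, over either field.
Let $X$ be the quotient of $S^{\nu/\alpha}$ by the left kernel of the form. The
antisymmetrizer on any three letters kills both skew modules. Hence both the
antisymmetrizer and the symmetrizer on three letters kill $X$. So on $X$
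\begin{equation}\label{triple}
(a\,b)+(a\,c)+(b\,c)=0
\end{equation}
for all distinct $a,b,c$. Summing over the four triples in $\{a,b,c,e\}$ shows that the six
transpositions of these letters add up to zero. Therefore
$(a\,e)+(b\,e)+(c\,e)=0$. Replacing $c$ by a fifth letter $c'$ gives $(c\,e)=(c'\,e)$. Thus
all transpositions act on $X$ by the same involution. By (\ref{triple}) the characteristic
is $3$, so we are in case (iii).

The module $X$ is now a sum of trivial and sign representations. Hence one of the two skew
modules has the sign representation as a quotient. But each of the two diagrams has a row
with at least three boxes which are alone in their columns. Indeed, if no column has two
boxes then this follows from $k\geq5$. Otherwise we take the last three boxes of the first
row. The generating polytabloid is therefore fixed by a transposition, which is a
contradiction. So $b=0$ over both fields.

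There remains case (iii) with $k\leq4$. A column with two boxes would force $k\geq5$. So both
skew modules are permutation modules. Then $b$ counts the orbits on pairs of tabloids whose
stabiliser contains no odd permutation, in any characteristic other than $2$.
\end{proof}

\begin{propos}\label{hom}
Let $\nu$ and $\nu'$ be admissible partitions of $n$, and let $\pi$ be a block. Then the space
$\Hom\bigl(\pi\Ind S^\nu,(\pi\Ind S^{\nu'})^*\bigr)$ has the same dimension over $\FF$ and
over $\KK$.
\end{propos}

\begin{proof}
Both modules are defined over $\OO$, so the dimension over $\FF$ is at least that over $\KK$.
It suffices to prove the opposite inequality for the sum over all blocks, that is for
$\Hom(\Ind S^\nu,\Ind(S^{\nu'})^*)$.

As an $S_n$-module, the Clifford algebra is the direct sum over $k$ of the modules induced
from the character $1\boxtimes\operatorname{sgn}$ of $S_{n-k}\times S_k$. By Frobenius
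reciprocity our space is therefore the direct sum over $k$ of the spaces of bilinear forms on
$S^\nu\times S^{\nu'}$ on which $S_{n-k}\times S_k$ acts by this character.

The restriction of $S^\nu$ to $S_{n-k}\times S_k$ has a filtration whose factors are the
modules $S^\alpha\boxtimes S^{\nu/\alpha}$, each occurring once \cite{JP}. For $p$-regular
$\alpha$ and $\alpha'$, the image of a non-zero map $S^\alpha\to(S^{\alpha'})^*$ has head
$D^\alpha$ and socle $D^{\alpha'}$. By the unitriangularity of the decomposition matrix,
$\alpha=\alpha'$ and the map is unique up to a scalar. Hence the dimension of our space is at
most
$$
\sum_{\alpha\subseteq\nu\cap\nu'}b(\nu/\alpha,\nu'/\alpha).
$$
Over $\KK$ it equals this sum. Lemma \ref{forms} completes the proof.
\end{proof}

Now let $\lambda$ be an admissible strict partition with $\ell$ parts, and let $\pi$ be its
block. Put
$$
Z_\lambda=\pi\Ind S^\lambda\ \text{ over }\OO,\qquad
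M_\lambda=\pi\Ind D^\lambda\ \text{ over }\FF .
$$
The Clifford monomials times the tabloids form an orthonormal basis for a contravariant form
on $\Ind Y^\lambda$. The module $M_\lambda$ is the quotient of $\bar Z_\lambda$ by the radical
of this form. In particular $M_\lambda$ is self-dual and embeds into $\bar Z_\lambda^{\,*}$.

Call $\lambda$ \emph{isolated} if $Z_\lambda\otimes\KK\cong V_\lambda$. Let $\Gamma_\lambda$ be
the algebra with anticommuting odd generators $C_1,\dots,C_\ell$ such that $C_a^2=\lambda_a$.
The next lemma is an integral version of \cite[Proposition 6.3]{JN}.

\begin{lemma}\label{clifford}
If $\lambda$ is isolated, then $\Gamma_\lambda$ acts on $Z_\lambda$ by $G_n$-endomorphisms. It
preserves the radical of the form on $\bar Z_\lambda$, and so acts on $M_\lambda$.
\end{lemma}

\begin{proof}
The module $\Ind Y^\lambda$ is induced from the trivial representation of a Young subgroup. Let
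$C_a$ be the right multiplication by the sum of the $c_k$ over the $a$-th orbit of this subgroup.
These operators are well defined and self-adjoint, and they satisfy the relations of
$\Gamma_\lambda$.

The sublattice $Z_\lambda\subset\Ind Y^\lambda$ is pure, because $S^\lambda$ is pure in
$Y^\lambda$. Since $\lambda$ is isolated, $Z_\lambda$ spans the whole $U_\lambda$-isotypic
component. Hence every endomorphism of $\Ind Y^\lambda$ preserves $Z_\lambda$. A self-adjoint
endomorphism of $\bar Z_\lambda$ preserves the radical.
\end{proof}

\begin{theor}\label{semisimple}
Let $\cB$ be a set of isolated admissible strict partitions in one block, each with $\ell$ parts
and no part divisible by $p$. Suppose that for every $\lambda\in\cB$ the character $\chi_\lambda$
is a linear combination of the $\ch M_\mu$ with $\mu\in\cB$. Then each $M_\lambda$ with
$\lambda\in\cB$ is a direct sum of $2^{\lfloor\ell/2\rfloor}$ copies of an irreducible module
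$L_\lambda$. The modules $L_\lambda$ are pairwise non-isomorphic.
\end{theor}

\begin{proof}
By Propositions \ref{young} and \ref{hom}, for $\lambda,\mu\in\cB$ we have
\begin{equation}\label{orth}
\dim\Hom(\bar Z_\lambda,\bar Z_\mu^{\,*})=2^\ell\,\delta_{\lambda\mu}.
\end{equation}
The space $\Hom(M_\lambda,M_\mu)$ embeds into this one.

Suppose that $M_\lambda\neq0$. The graded algebra $\bar\Gamma_\lambda$ is simple of dimension
$2^\ell$, and it acts on $M_\lambda$ by Lemma \ref{clifford}. Hence
$\End M_\lambda=\bar\Gamma_\lambda$. By self-duality, any irreducible submodule of $M_\lambda$ is
also a quotient. So the endomorphisms with image in the socle form a non-zero graded ideal. This
ideal contains the identity, and therefore $M_\lambda$ is semisimple. As $\End M_\lambda$ is simple,
$M_\lambda$ is a sum of $m$ copies of one irreducible module $L_\lambda$. Here $2^\ell$ is $m^2$ or
$2m^2$, so $m=2^{\lfloor\ell/2\rfloor}$. By (\ref{orth}) the modules $L_\lambda$ so obtained are
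pairwise non-isomorphic.

It remains to show that $M_\lambda\neq0$ for every $\lambda\in\cB$. By our assumption on
$\chi_\lambda$, an irreducible quotient of $\bar Z_\lambda$ is $L_\mu$ for some $\mu\in\cB$ with
$M_\mu\neq0$. Since $L_\mu$ embeds into $\bar Z_\mu^{\,*}$, the equality (\ref{orth}) gives
$\mu=\lambda$.
\end{proof}

Here is a first application. Put $\delta=(\ell-1,\dots,1,0)$.

\begin{theor}\label{manyparts}
Let $p>\ell^{\,2}+1$. Take residues $r_1,\dots,r_\ell$ such that $r_a+r_b\not\equiv0$ for all
$a,b$ and
$$
r_a-r_b\not\equiv0,\pm1,\dots,\pm(\ell-1)\quad\text{for }a\neq b .
$$
Let $\cB$ be the set of strict partitions of $n$ with $\ell$ parts whose residues modulo $p$ are
$r_1,\dots,r_\ell$ in some order. Then for $\lambda\in\cB$ the constituents of the reduction of
$U_\lambda$ are among pairwise non-isomorphic modules $L_\mu$ with $\mu\in\cB$, and
$$
[\,U_\lambda:L_\mu\,]=[\,S^{\lambda-\delta}:D^{\mu-\delta}\,].
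$$
\end{theor}

\begin{proof}
By Lemma \ref{blocks}, the set $\cB$ lies in one block $\pi$, and no other strict partition with
at most $\ell$ parts lies in $\pi$. For $\kappa\in\cB$ we have $P_\kappa=s_\delta\,s_{\kappa-\delta}$
in $\ell$ variables \cite[Section III.8]{Mac}. So for $\nu$ with at most $\ell$ parts,
$g_{\kappa\nu}$ is the multiplicity of $\nabla(\nu)$ in the $GL_\ell$-module
$\nabla(\delta)\otimes\nabla(\kappa-\delta)$.

Fix $\mu\in\cB$. By our second condition on the residues, the weights $\mu-\delta$ and $\mu$ lie in
the same open alcove. Tensoring with $\nabla(\delta)$ and projecting is therefore an equivalence
between their linkage classes. For $w$ in the affine Weyl group it takes the costandard and the
indecomposable tilting module of highest weight $w\cdot(\mu-\delta)$ to those of highest weight
$w\cdot\mu$; see \cite[II.7 and II.E]{Jan}. Write $\nu(\kappa)=w\cdot\mu$ when
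$\kappa-\delta=w\cdot(\mu-\delta)$ is dominant.

The weight $\kappa-\delta$ is a partition exactly when $\kappa\in\cB$. In that case $\nu(\kappa)$ is
also a partition, because $\nu(\kappa)+\delta-\kappa$ is a permutation of $\delta$. By (\ref{ind}),
the character of $\pi\Ind S^{\nu(\kappa)}$ is $\chi_\kappa$ if $\kappa\in\cB$, and is zero otherwise.
Here $S^\nu=0$ if $\nu$ is not a partition. As $\nu(\mu)=\mu$, the partition $\mu$ is isolated.

For partitions $\alpha,\beta$ with at most $\ell<p$ parts, $[S^\beta:D^\alpha]$ is the multiplicity of
$\nabla(\beta)$ in the tilting module $T(\alpha)$; see \cite{Do,Er}. Hence the characters of the
modules $\pi\Ind D^{\nu(\kappa)}$ solve the unitriangular system
$$
\chi_\lambda=\sum_{\kappa\in\cB}\,[\,S^{\lambda-\delta}:D^{\kappa-\delta}\,]\;\Theta_\kappa ,
\qquad\lambda\in\cB .
$$
This system does not depend on $\mu$. So $\ch M_\mu=\Theta_\mu$ for every $\mu\in\cB$. Now apply
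Theorem \ref{semisimple} and divide by $2^{\lfloor\ell/2\rfloor}$.
\end{proof}

\section{The Characters \boldmath$\Theta_e$}

From now on $\ell=2$. For $x>y\geq0$ with $x+y=n$ and $x-y=d$, write
$\chi_d=\chi_d^{\,n}=\chi_{(x,y)}$. For all other $d$ put $\chi_d=0$. The pair of residues of $x$ and $y$
modulo $p$, taken in any order, is the \emph{type} of $\chi_d$. Similarly, let $S_e$ and $D_e$ stand
for $S^{(x,y)}$ and $D^{(x,y)}$ with $x-y+1=e$, and for zero if there is no such partition of $n$.
For two parts the formula (\ref{ind}) reads
\begin{equation}\label{ind2}
\Ind S^{(x,y)}\cong V_{(x,y)}\oplus V_{(x+1,y-1)},\qquad
\ch\Ind S_e=\chi_{e-1}+\chi_{e+1},
\end{equation}
where a summand is omitted if its label is not a strict partition.

For any family of vectors $v_1,v_2,\dots$ almost all of which are zero, define the vectors $\hat v_e$
by the unitriangular system
$$
v_d=\sum_e f(e,d)\,\hat v_e .
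$$
If $v_d=[S_d]$, then $\hat v_e=[D_e]$ by (\ref{james}). If $v_d=\chi_d^{\,n}$, we write
$\hat v_e=\Theta_e=\Theta_e^{\,n}$. Note that $\Theta_n=\chi_n$.

An \emph{orbit} is a set of all positive integers congruent to $\pm e$ modulo $2p$, for some $e$. If
$f(e,d)\neq0$, then $d$ and $e$ lie in the same orbit. An orbit is \emph{regular} if it contains no
multiples of $p$. It then has exactly one element $d_m$ between $pm$ and $pm+p$ for each $m\geq0$.

\begin{lemma}\label{translate}
Let $v_d$ and $v'_d$ be two families as above, and let $\varphi$ be a linear map.

a) Let $\{d_m\}$ and $\{d'_m\}$ be regular orbits. If $\varphi(v_{d_m})=v'_{d'_m}$ for all $m$, then
$\varphi(\hat v_{d_m})=\hat v'_{d'_m}$ for all $m$.

b) Let $w$ run over the non-negative even multiples of $p$, or over the odd ones. Suppose that
$\varphi(v_{w\pm1})=v'_w$ whenever $w\pm1>0$, where $v'_0=0$. Then $\varphi(\hat v_{w+1})=\hat v'_w$
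and $\varphi(\hat v_{w-1})=0$ for $w>0$. For even multiples, also $\varphi(\hat v_1)=0$.
\end{lemma}

\begin{proof}
Let $0<r<p$ and $m\geq1$. By definition, $f(pm+r,d)$ vanishes unless $d=pm'\pm r$ with $m'\geq1$, and
$$
f(pm+r,\,pm'\pm r)=f(pm,pm')=f(m,m').
$$
Also $f(r,d)=\delta_{rd}$. So $f(d_m,d_{m'})$ does not depend on the regular orbit, which gives (a). In
(b) the same equalities show that the stated vectors solve the system defining the $\varphi(\hat v_e)$.
\end{proof}

In the rest of this section $p\nmid n$. By Lemma \ref{blocks}, two non-zero characters $\chi_d$ lie in
the same block if and only if they have the same type. Equivalently, their indices lie in the same orbit.
The block contains $B$ if and only if the type contains $0$.

\begin{lemma}\label{project}
Let $\chi_d\neq0$ with $d\not\equiv-1$, and let $\pi$ be its block. For each $e$ in the orbit of $d+1$,
exactly one of $e\pm1$ is congruent to $\pm d$ modulo $2p$. Call it $e'$. Then
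$\ch\pi\Ind S_e=\chi_{e'}$. Moreover, $\ch\pi\Ind D_e=\Theta_{e'}$ if $p\nmid d$ or if $e=d+1$.
\end{lemma}

\begin{proof}
The first statement holds because $d+2$ is not congruent to $\pm d$ modulo $2p$. The second follows from
(\ref{ind2}). Now apply Lemma \ref{translate}(a) if $p\nmid d$,and Lemma \ref{translate}(b) if $p\mid d$.
\end{proof}

\begin{theor}\label{typical}
Let $p\nmid n$. Take a block which contains some $\chi_d\neq0$ but does not contain $B$. Then for each
non-zero $\chi_e$ in this block we have $\Theta_e=2\ch L_e$, where the modules $L_e$ are irreducible and
pairwise non-isomorphic. Hence the formula {\em(\ref{main1})} holds in this block and accounts for all
constituents.
\end{theor}

\begin{proof}
No part of any partition in question is divisible by $p$. There are three cases.

i) Let $d\not\equiv\pm1$. This is automatic for $p=3$, since then $p\mid d$. All our partitions $\lambda$ are
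admissible. By Lemma \ref{project} they are isolated, and $\ch M_\lambda=\Theta_{\lambda_1-\lambda_2}$. So
Theorem \ref{semisimple} applies.

ii) Let the type be $\{a,a+1\}$ with $a\not\equiv-2$. Here $p\geq5$, and none of $a$, $a+1$, $2a+1$ is
divisible by $p$. Consider the block of type $\{a,a+2\}$ for $G_{n+1}$. It is covered by (i). Put
$i=\res(a+1)$. This letter differs from $0$, from $\res a$ and from $\res(a-1)$. By (\ref{branch}), the
operator $\partial_i^2$ kills the characters $\chi^{\,n+1}$ of this block. The operator $\partial_i$ lowers the
part congruent to $a+2$, and so satisfies the hypothesis of Lemma \ref{translate}(a).

Hence each of our $\Theta_e$ equals $2\,\partial_i\ch L$ for an irreducible module $L$ with
$\varepsilon_i(L)\leq1$. We have $\Theta_e\neq0$. Indeed, the sum of the coefficients of $\chi_{(x,y)}$ is
$\dim S^{(x-1,y)}$, so by (\ref{james}) the sum of the coefficients of $\Theta_e$ is the dimension of an
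irreducible $S_{n-1}$-module. By (\ref{top}), $\Theta_e=2\ch\te_iL$. These modules are distinct by Proposition
\ref{crystal}(b).

iii) Let the type be $\{-2,-1\}$, so again $p\geq5$. Consider the block of type $\{-2,1\}$ for $G_{n+2}$, which
is covered by (i). The operator $\partial_0^3$ kills its characters $\chi^{\,n+2}$. The operator $\partial_0^2$
lowers the part congruent to $1$ by two, and gives zero if that part equals $1$. It satisfies the hypothesis of
Lemma \ref{translate}(a). The constant in (\ref{top}) for $i=0$ and $\varepsilon=2$ is $1$. So we conclude as in
(ii).

Finally, $\chi_d=2\sum_ef(e,d)\ch L_e$, while $V_\lambda$ is a sum of two copies of $U_\lambda$.
\end{proof}

\section{On the Block of the Basic Spin Module}

Call an irreducible $G_n$-module over $\FF$ \emph{two-part} if it is a constituent of some $\chi_d^{\,n}$. The
number of these modules follows from the list found by Morotti \cite{Mo1}.

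\begin{propos}\label{count}
The number of two-part irreducible $G_n$-modules is
$$
\max\bigl\{\,1,\ \lfloor(n+1)/2\rfloor-a-b\,\bigr\}.
$$
Here $a=1$ if $p=3$, and $b=1$ if $n\equiv p\bmod2p$. Otherwise $a$ and $b$ are zero.
\end{propos}

Fix $j\geq1$; for $n<p$ there is nothing to prove. For $0<r<p$ let $\cB_r$ be the block of $B$ for $n=pj+r$. It
has type $\{0,r\}$. Its non-zero characters are $\chi_{d_0},\dots,\chi_{d_j}$, where $\{d_m\}$ is the orbit of
$n=d_j$. We abbreviate $\Theta_{d_m}$ to $\Theta(m)$. By Proposition \ref{count} and Theorem \ref{typical}, the
number of two-part irreducible modules in $\cB_r$ is $j+1$ if $p\geq5$, and is $j$ if $p=3$. For each of them
$\gamma(L)$ is odd.

\begin{lemma}\label{move}
Let $2\leq r<p$ and $i=\res(r-1)$. Then $\te_i$ is a bijection from the two-part irreducible modules in $\cB_r$
to those in $\cB_{r-1}$. It takes $B$ to $B$, and preserves the coefficients in every $\Theta(m)$.
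\end{lemma}

\begin{proof}
The letter $i$ differs from $0$ and from $\res(r-2)$. So $\partial_i^2$ kills the characters $\chi_{d_m}$ of
$\cB_r$, while $\partial_i$ takes them to those of $\cB_{r-1}$ with the same $m$. By Lemma \ref{translate}(a) it
takes $\Theta(m)$ to $\Theta(m)$. Every two-part irreducible module in $\cB_{r-1}$ is thus of the form $\te_iL$.
The two blocks have equally many such modules, so $\te_i$ is a bijection. Now use Corollary \ref{read}.
\end{proof}

\begin{theor}\label{basicblock}
Let $p\nmid n$. The two-part irreducible modules in the block of $B$ are $B$ itself and modules $L_{d_m}$, where
$0\leq m<j$ if $p\geq5$ and $1\leq m<j$ if $p=3$. For these $m$, the coefficient of $\ch L_{d_m}$ in $\Theta(m')$
is $2\,\delta_{mm'}$. Hence the formula {\em(\ref{main1})} holds in this block.
\end{theor}

\begin{proof}
It suffices to find, for each stated $m$, a two-part irreducible module with these coefficients. Such modules are
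distinct. They differ from $B$, which occurs in $\Theta(j)$. So together with $B$ they exhaust the count above. By
Lemma \ref{move} we may choose $r$ separately for each $m$.

i) Let $p\geq5$, and take $r=2$. The operator $\partial_0$ lowers the part divisible by $p$, and gives zero if that
part is $0$. It leads to the block of type $\{-1,2\}$, whose characters $\chi_d$ it kills. By Lemma
\ref{translate}(a) and Theorem \ref{typical},
$$
\partial_0\,\Theta(m)=2\ch N_m\quad\text{for }m<j,\qquad\partial_0\,\Theta(j)=0,
$$
where the modules $N_m$ are irreducible and distinct. The constant in (\ref{top}) is $1$, because $\gamma(L)$ is
odd. Corollary \ref{read} gives the required modules.

ii) Let $p=3$ and $m\not\equiv j\bmod2$. Take $r=2$. Now $\partial_0$ leads to the block of type $\{-1,-1\}$, whose
characters $\chi_d$ it kills. By (\ref{branch}) we have $\partial_0\chi^{\,n}_{w\pm1}=\chi^{\,n-1}_w$ for the
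multiples $w$ of $3$ with the same parity as $n-1$. One of them is $w=3m$, and $d_m=w+1$. By Lemma \ref{translate}(b)
and Theorem \ref{typical}, the character $\ch L_w$ occurs in $\partial_0\Theta(m')$ with the coefficient
$2\,\delta_{mm'}$. The constant in (\ref{top}) is again $1$, and we apply Corollary \ref{read}.

iii) Let $p=3$ and $m\equiv j\bmod2$. Take $r=1$. The operator $\partial_0^3$ lowers the part congruent to $1$ by two
and the other part by one. It leads to the block of type $\{-1,-1\}$, so $\partial_0^4$ kills our characters. The three
steps can be made in three orders. Hence $\partial_0^3\chi^{\,n}_{w\pm1}=3\chi^{\,n-3}_w$ for the multiples $w$ of $3$
with the same parity as $n-3$. Again $w=3m$ is one of them, and $d_m=w+1$. The constant in (\ref{top}) is $3!/2=3$. So
we conclude as in (ii).
\end{proof}

We can also find the multiplicity of $B$ when $n$ is small. Recall that $\ch B=\chi_n$ for $p\nmid n$; see \cite{Wa,Kl}.

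\begin{propos}\label{small}
Let $p\geq5$, $p\nmid n$ and $n<p^2$. Then $[\,U_\lambda:B\,]=1$ for every $\lambda$ with two parts in the block of $B$.
\end{propos}

\begin{proof}
By Lemma \ref{move} we may take $r=2$. Put $a_j=1$. For $m<j$, Theorem \ref{basicblock} gives
$$
\Theta(m)=2\ch L_{d_m}+a_m\ch B .
$$
Since $j<p$, we have $\chi_{d_m}=\Theta(m)+\Theta(m+1)$. So it suffices to prove that $a_m=a_{m+1}$.

Let $\lambda$ correspond to $d_m$. We have $d_m\equiv\pm2\not\equiv-1$, so $\lambda$ is isolated by Lemma \ref{project}.
By (\ref{james}) the radical of $S^\lambda$ is irreducible. Applying $\pi\Ind$ and using Lemma \ref{project}, we get an
exact sequence
$$
0\to M'\to\bar Z_\lambda\to M_\lambda\to0,\qquad\ch M_\lambda=\Theta(m),\quad\ch M'=\Theta(m+1).
$$
By Lemma \ref{clifford} the algebra $\Gamma_\lambda$ acts on all three terms.

One part of $\lambda$ is divisible by $p$ but not by $p^2$. Let $C$ be the corresponding generator of $\Gamma_\lambda$. Then
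$\OO[C]$ is a discrete valuation ring, over which $Z_\lambda$ is free. For a module $X$ over $\FF$ on which $C^2=0$, put
$H(X)=\ker C/\operatorname{im}C$. By freeness $H(\bar Z_\lambda)=0$. The long exact sequence gives $H(M_\lambda)\cong H(M')$.
The only constituent which $M_\lambda$ and $M'$ can share is $B$. So these two homology modules have no other constituents.

Let $X$ be $M_\lambda$, or $M'$ if $m+1<j$. Then $X$ has a constituent $L\neq B$ of multiplicity $2$. Since
$\ch X=2\ch(CX)+\ch H(X)$, the module $CX$ contains $L$ once. In particular $C$ is non-zero on $X$, so $\bar\Gamma_\lambda$
acts faithfully. The module $X$ has the form $\pi\Ind D^\nu$, where $\pi\Ind S^\nu$ is isomorphic over $\KK$ to a single
$V_\mu$. So $\dim\End X\leq4$ by Proposition \ref{hom}, and $\End X=\bar\Gamma_\lambda$.

As $X$ is self-dual, it has a homogeneous endomorphism with irreducible image. This endomorphism is not invertible, so it is
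$C$ times a unit. Therefore $CX=L$. Hence $\ch H(X)$ is $a_m\ch B$ or $a_{m+1}\ch B$ respectively. If $m+1=j$, then $M'=B$ and
$C$ acts on it as zero, so the same formula holds. Thus $a_m=a_{m+1}$.
\end{proof}

\section{The Case When \boldmath$p$ Divides \boldmath$n$}

In this section $p\geq5$ and $p\mid n$. All the characters $\chi_d^{\,n}$ now lie in one block. We keep the notation $L_e$ and
$B$ for the two-part irreducible $G_{n-1}$-modules found in Theorems \ref{typical} and \ref{basicblock}. The basic spin module
of $G_n$ will be denoted by $\widehat B$. Put $\partial=\sum_i\partial_i$. By (\ref{branch}),
\begin{equation}\label{restrict}
\partial\,\chi_d^{\,n}=\chi_{d-1}^{\,n-1}+\chi_{d+1}^{\,n-1}.
\end{equation}
A block of $G_{n-1}$ which occurs here has type $\{a,-1-a\}$ for some $a$. A box added to either row has residue $\res a$. So the
last letter of a word in $\chi_d^{\,n}$ is determined by the block of the preceding letters. It is $0$ exactly for the block of $B$,
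which has type $\{0,-1\}$.

\begin{lemma}\label{bijection}
Each two-part irreducible $G_n$-module $L$ has $\varepsilon_i(L)>0$ for exactly one $i$. The map $L\mapsto\te_iL$ is a bijection onto
the set of two-part irreducible $G_{n-1}$-modules.
\end{lemma}

\begin{proof}
Consider the pairs $(L,i)$ with $\varepsilon_i(L)>0$. Each $L$ occurs in at least one pair. The module $\te_iL$ is two-part by
(\ref{restrict}). It determines $i$ by the remark above, and then determines $L$ by Proposition \ref{crystal}(b). By Proposition
\ref{count}, the algebras $G_n$ and $G_{n-1}$ have equally many two-part irreducible modules. Both statements follow.
\end{proof}

Under this bijection $\widehat B$ corresponds to $B$. Let $\widehat L_e$ be the module corresponding to $L_e$.

\begin{lemma}\label{res}
The character $\partial\ch\widehat L_e$ equals $\kappa_e^{-1}\ch L_e$ plus a multiple of $\ch B$.
\end{lemma}

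\begin{proof}
Let $i$ be the last letter of the words of $\widehat L_e$. There are three cases.

i) Let $e\not\equiv\pm1$, so that $i\neq0$. The words of $L_e$ end in $\res(a-1)$ or $\res(a+1)$, and both differ from $i=\res a$. Hence
$\varepsilon_i(\widehat L_e)=1$, and $\partial\ch\widehat L_e=\ch L_e$ by (\ref{top}).

In the other two cases $i=0$. Let $w$ run over the multiples of $p$ with the same parity as $n$. We have
$\partial_0\chi^{\,n-1}_{w\pm1}=\chi_w^{\,n-2}$ and $\partial_0\chi_w^{\,n-2}=0$. Also $\partial_0\ch B=0$. Apply Lemma
\ref{translate}(b) together with Theorems \ref{typical} and \ref{basicblock}. We find that $\varepsilon_0(L_e)=1$ if $e=w+1$ with $w>0$,
and that $\varepsilon_0(L_e)=0$ for all other $e\equiv\pm1$.

ii) Let $e=1$ or $e\equiv-1$. Then $\varepsilon_0(\widehat L_e)=1$. By Lemma \ref{blocks}(c) the number $\gamma(\widehat L_e)$ is even. So
(\ref{top}) gives $\partial\ch\widehat L_e=\frac12\ch L_e$.

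iii) Let $e=w+1$ with $w>0$. Then $\varepsilon_0(\widehat L_e)=2$. By (\ref{ind2}) and (\ref{restrict}), for every multiple $w'$ of $p$ with
the same parity as $n$ and with $w'\pm3>0$,
$$
\partial_0\ch\Ind S_{w'\pm3}=\chi^{\,n-1}_{w'\pm1}.
$$
Here we use $p\geq5$, which also makes the orbit of $w+3$ regular. By Lemma \ref{translate}(a), the $G_n$-module $M=\Ind D_{w+3}$ satisfies
$$
\partial_0\ch M=\Theta^{\,n-1}_{w+1}=2\ch L_e+\text{a multiple of }\ch B .
$$
All constituents of $M$ are two-part. By Lemma \ref{bijection}, the only ones which can have words ending in $0$ are $\widehat L_e$ and
$\widehat B$. Since $\partial\ch\widehat B$ is a multiple of $\ch B$, the module $\widehat L_e$ does occur in $M$. Therefore
$\partial\ch\widehat L_e$ is $b\ch L_e$ plus a multiple of $\ch B$, for some number $b$.

Now apply $\partial_0$ once more. By (\ref{top}), both $\partial_0^2\ch\widehat L_e$ and $\partial_0\ch L_e$ are equal to $\ch\te_0L_e$. Hence
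$b=1$.
\end{proof}

\begin{theor}\label{divisible}
Let $p\geq5$ and $p\mid n$. The two-part irreducible $G_n$-modules are $\widehat B$ and the modules $\widehat L_e$. For every strict partition
$\lambda$ of $n$ with two parts, the multiplicities $[\,U_\lambda:\widehat L_e\,]$ are given by {\em(\ref{main2})}.
\end{theor}

\begin{proof}
The first statement is Lemma \ref{bijection}. By (\ref{restrict}) and Theorems \ref{typical} and \ref{basicblock}, the coefficient of $\ch L_e$ in
$\partial\chi_d^{\,n}$ is
$$
2\,\bigl(f(e,d-1)+f(e,d+1)\bigr).
$$
By Lemma \ref{res}, the same coefficient equals $\kappa_e^{-1}[\,V_\lambda:\widehat L_e\,]=2\,\kappa_e^{-1}[\,U_\lambda:\widehat L_e\,]$.
\end{proof}

\end{document}
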